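# Quenches of the quantum Ising chain: exact errors of the discrete truncated Wigner approximation and an improved sampling scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of the discrete truncated Wigner approximation (dTWA) is known mostly from numerical benchmarks, in which systematic errors and sampling noise are hard to separate. We determine the systematic error analytically. For two-body spin-1/2 models it is quadratic in the inverse coordination number, uniformly in system size and field strength. For the transverse-field Ising chain we obtain the leading short-time error at every distance and every field, including the critical one. After quenches to strong fields $h$, the dTWA produces correlations of order one at all even distances, although the exact ones never exceed $2/h$. Larger samples therefore cannot recover the weak long-distance correlations in this regime. We introduce a sampling scheme of the same cost which lowers the period-averaged error to order $h^{-2}$. It reproduces the stationary nearest-neighbour correlation for times longer than any power of $h$.

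## I. Introduction

Quantum simulators can follow spin dynamics into regimes where growing entanglement makes matrix-product-state calculations [1] impractical. Their results are then compared with approximate methods, whose errors need to be known independently.

One of the most widely used methods is the discrete truncated Wigner approximation (dTWA) [2,3], which averages classical spin trajectories over random initial conditions. It has been extended to higher orders [4], to clusters [5] and to open systems [6].

Czischek *et al.* [7] benchmarked the dTWA on quenches of the transverse-field Ising model (TFIM). They found that a fitted short-distance correlation length comes out well near criticality and at strong fields. The weak correlations at larger distances were not reproduced. They named the limited sample size as the likely cause, but left open whether the failure is intrinsic.

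Later assessments have been mainly numerical [8–10], and indicate that the method improves with the interaction range [9]. The closest analytical work is that of Sundar *et al.* [11], who solved the dTWA for Ising models without transverse field and proved that it suppresses one component of the correlations at short times. Recent work gives a formal expansion in the inverse spin length [12] and a geometric description of the neglected terms [13]. To our knowledge, there is no general error bound for spin 1/2, and the question raised in Ref. [7] has not been settled.

Here we study the first-order dTWA for infinitely many samples. We prove a general error bound, calculate the leading errors for the quenches of Ref. [7], and show that the strong-field failure is systematic. Its dominant part comes from the initial distribution, and we remove it by changing that distribution. All derivations are given in the appendices.

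## II. Transverse-Field Ising Model

We consider a ring of an even number $N$ of spins,

$$\hat H=-\sum_j\hat\sigma^x_j\hat\sigma^x_{j+1}-h\sum_j\hat\sigma^z_j ,\qquad h>0, \tag{1}$$

prepared in the fully $z$-polarised state. The observable is $C_d(t)=\langle\hat\sigma^x_0(t)\hat\sigma^x_d(t)\rangle$, with $d\ge1$ and $N\ge 2d+4$. The letter $c$ denotes positive constants that are independent of $N$, $h$ and $t$.

For $h\geq1$ and $N\to\infty$, the correlations relax to $(2h)^{-d}$ [14]. This is the value in the generalised Gibbs ensemble (GGE), with correlation length $\xi_1=1/\ln 2h$. At finite times there is also an oscillating contribution with a second length $\xi_2$, which dominates at strong fields [15,16].

We need a bound that holds at all times. Energy conservation gives $C_1=h(1-\langle\hat\sigma^z\rangle)$. Since $\hat\sigma^x_0\hat\sigma^x_d$ anticommutes with $\hat\sigma^z_0$, we have $C_d^2\le1-\langle\hat\sigma^z\rangle^2\le 2C_1/h$. Using this first for $d=1$ gives

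$$1-\langle\hat\sigma^z\rangle\le 2/h^2,\qquad |C_d(t)|\le 2/h . \tag{2}$$

An overbar denotes the average over one period of the fast oscillation, $[t,t+\pi/2h]$. Appendix D shows that, uniformly in $t$ and $N$,

$$\overline{C_d}(t)=\frac{\delta_{d1}}{2h}+O(h^{-2}). \tag{3}$$

## III. Discrete Truncated Wigner Approximation

Each spin is replaced by a vector $\mathbf s_j=(x_j,y_j,z_j)$. With $X_j=x_{j-1}+x_{j+1}$, the equations of motion are

$$\dot x_j=2hy_j,\qquad \dot y_j=2z_jX_j-2hx_j,\qquad \dot z_j=-2y_jX_j . \tag{4}$$

The initial vectors are drawn independently, and $C_d$ is approximated by the ensemble average $C^{\rm cl}_d=\langle x_0(t)x_d(t)\rangle$.

Reference [7] compares two schemes. In $S_4$ one takes $z=1$ and $x=y=\pm1$. In $S_8$ one takes $z=1$ and independent signs $x,y=\pm1$. We write $C^{(8)}_d$ for the $S_8$ result.

Any distribution with mean $(0,0,1)$ represents the polarised state exactly, as an average of phase-point operators $(1+\mathbf s\cdot\hat{\boldsymbol\sigma})/2$. Freedom of this kind has been used in Refs. [4,6]. We use it to define *Boltzmann sampling*:

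$$\mu(d\mathbf s)\propto e^{z}\,d\Omega\quad\text{on the sphere }|\mathbf s|=r,\qquad r\coth r=2 . \tag{5}$$

Here $r\approx1.915$, and $\langle z\rangle=\langle x^2\rangle=\langle y^2\rangle=1$. To draw a spin, one picks a uniform azimuth and sets $z=\ln(e^{-r}+2\zeta\sinh r)$, with $\zeta$ uniform in $[0,1]$. Equation (4) is left unchanged.

## IV. Results

We first compare the sampling schemes in a more general setting,

$$\hat H=-\sum_i\mathbf h_i\cdot\hat{\boldsymbol\sigma}_i-\sum_{i<j}\hat{\boldsymbol\sigma}_i\cdot J_{ij}\hat{\boldsymbol\sigma}_j . \tag{6}$$

The $J_{ij}=J_{ji}^T$ are real $3\times3$ matrices, in units where $\sum_j\|J_{ij}\|\le1$. Let $\kappa=\max\|J_{ij}\|$. For equal couplings on a regular lattice, $\kappa$ is the inverse coordination number.

**Result 1** (Appendix A). *Let the initial state be a pure product state. Sample the spins independently, with the correct means, with $|\mathbf s_i|\le2$ and with $\langle\mathbf s_i\mathbf s_i^T\rangle=\mathbb 1$. Then, for all fields, all $i\ne j$ and all $t\geq0$,*

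$$\big|\langle\hat\sigma_i^a\rangle-\langle s_i^a\rangle\big|+\big|\langle\hat\sigma_i^a\hat\sigma_j^b\rangle-\langle s_i^as_j^b\rangle\big|\le c\,e^{ct}\kappa^2 , \tag{7}$$

*with an absolute constant $c$. The bound also holds for Boltzmann sampling if the couplings are of $xx$ type and the fields and initial spins point along $z$.*

The scheme $S_8$, aligned with the initial spins, meets these conditions. Connected correlations are of order $\kappa$, so the dTWA gives their leading order correctly up to times of order $\ln(1/\kappa)$.

The exponent in Eq. (7) is optimal. For two polarised spins with $\hat H=-\kappa\hat\sigma^x_1\hat\sigma^x_2$, the exact $zz$ correlation is $1$, whereas $S_8$ gives $\cos^22\kappa t$ (cf. Ref. [11]). The scheme $S_4$ has $\langle xy\rangle=1$ and violates the conditions. In the same example it gives $\sin4\kappa t$ for a $yy$ correlation that vanishes exactly. It thus loses a full order in $\kappa$, in line with the advantage of $S_8$ observed in Refs. [4,7].

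In the nearest-neighbour chain $\kappa$ is not small, and we calculate the error directly. We begin with short times.

**Result 2** (Appendix B). *For fixed $h>0$ and $d\ge1$,*

$$C_d=\frac{h^d(4t)^{2d}}{2\,(2d)!}\,[1+O(t^2)],\qquad \frac{C^{(8)}_d}{C_d}=1-\gamma_dt^2+O(t^4), \tag{8}$$

$$\gamma_d=\frac{4d}{3}-2+4^{2-d}+\frac{4(d-7)+4^{2-d}}{(d+1)(2d+1)} . \tag{9}$$

*Moreover, suppose that all spins are drawn independently from one distribution with finite moments that is symmetric under $(x,y)\to(-x,-y)$. Then $C_d^{\rm cl}$ and $C_d$ cannot agree through order $t^{2d+2}$ for all of $d=1,2,3,4$. This remains true if the distribution depends on $h$ or takes negative values.*

The first values are $\gamma_1=0$, $\gamma_2=2/5$ and $\gamma_3=27/16$, and $\gamma_d>0$ for all $d\ge2$. The dTWA therefore has the correct onset at every distance and then underestimates the correlations for $d\geq2$. The coefficient grows linearly with distance and does not depend on $h$, so at this order the critical point plays no special role.

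We next turn to strong fields, where Ref. [7] expected larger samples to help.

**Result 3** (Appendix C). *For $h\ge1$ one has $|C^{(8)}_d(t)-G_d(t)|\le ce^{ct}/h$, where $G_d$ is real analytic and independent of $h$. It vanishes for odd $d$. For every even $d\ge2$,*

$$G_d(t)=(-1)^{d/2+1}\,\frac{2(d+1)(3d+2)}{(d+2)!}\,t^{d+2}+O(t^{d+4}). \tag{10}$$

For example, $G_2=2t^4+O(t^6)$. Being analytic, $G_d$ has only isolated zeros for even $d$. At every other time, inside or outside the light cone, the dTWA correlation tends to a nonzero value as $h\to\infty$. By Eq. (2), its relative error then grows at least linearly in $h$.

This settles the question of Ref. [7] at strong fields. The oscillating fall-off is covered by a systematic background, whatever the number of samples. The agreement found there for the fitted length $\xi_1$ does not extend to the correlation function itself.

The background has a simple origin. At strong fields the slow dynamics is that of an XX chain, which conserves $M=\sum_jz_j$. The polarised state is an eigenstate of the quantum XX chain, but the $S_8$ ensemble is not stationary under the classical one. This is a spin analogue of the spurious redistribution of vacuum noise in other Wigner simulations [17,18].

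The Boltzmann ensemble has density proportional to $e^{M}$. It is stationary under every Hamiltonian flow that conserves $M$, and this gives control at late times.

**Result 4** (Appendix D). *Let $C^{\rm B}_d$ be obtained with Boltzmann sampling, and let $h\ge3$. For all $d$, $N$ and $t\geq0$,*

$$|C^{\rm B}_d(t)|\le\frac{2h}{(h-2)^2}, \tag{11}$$

$$\big|\overline{C^{\rm B}_d}(t)-\overline{C_d}(t)\big|\le\frac{ce^{ct}}{h^2}. \tag{12}$$

*For every integer $n\geq1$ there is a constant $c_n$, independent of $N$ and $h$, such that*

$$\Big|\overline{C^{\rm B}_1}(t)-\frac1{2h}\Big|\le\frac{c_n}{h^2}\qquad\text{for }0\le t\le h^n . \tag{13}$$

Equation (11) matches the quantum bound (2) to leading order, so the error is $O(1/h)$ at all times. Equation (12) improves on $S_8$ by two powers of $h$. Equation (13) gives the GGE value $e^{-1/\xi_1}=1/2h$ with relative error $O(1/h)$. No assumption of ergodicity is made.

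## V. Conclusions

The dTWA is a controlled approximation for spin 1/2, with the inverse coordination number as its small parameter. In the Ising chain it has systematic errors at every field, which no symmetric single-spin distribution removes. At strong fields the error of the standard scheme exceeds the signal at all even distances. Boltzmann sampling removes this background and gives the period-averaged correlations correctly through order $1/h$.

We have not determined the late-time error near the critical point or analysed the second-order truncation. We also do not claim that Boltzmann sampling reproduces $\xi_2$, or that it is preferable near $h=1$. At short times it is less accurate than $S_8$ for $d=1$, as Eq. (B5) shows. The constants $c$ have not been evaluated, and locating the field at which the new scheme becomes the better one will require simulations.

## Appendix A: General error bound

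The proof combines estimates of Lieb–Robinson type [19] with cumulant bounds from single-site variations. The latter idea was used for classical mean-field particles in Ref. [20]; see Ref. [21] for related quantum estimates.

The Heisenberg operators and the classical vectors obey the same equation,

$$\dot{\mathbf s}_i=2\,\mathbf s_i\times\Big(\mathbf h_i+\sum_jJ_{ij}\mathbf s_j\Big).$$

We treat them together, with $\|\cdot\|$ the operator norm or the supremum over initial conditions. Local rotating frames remove the fields and leave $K_{ij}=\|J_{ij}\|$ unchanged. In this appendix, $\lesssim$ and $O(\cdot)$ hide factors $ce^{ct}$.

*Dependence on initial data.* In the quantum case, let $g_k$ be conjugation by a Pauli matrix on site $k$. In the classical case, let it replace the initial spin $k$ by a fixed admissible value. These maps preserve products, do not increase norms, and commute on different sites. With $\nabla_k=1-g_k$,

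$$\nabla_k(AB)=(\nabla_kA)B+(g_kA)\nabla_kB .$$

Define $|A|_k=\sup\|\nabla_kA\|$ and, for $k\ne l$, $|A|_{kl}=\sup\|\nabla_k\nabla_lA\|$. The suprema run over the choices of $g$. Let $u_i^k$ and $u_i^{kl}$ be the maxima of these quantities over the components of $\mathbf s_i(t)$. The equation of motion gives

$$u_i^k\le c\,\delta_{ik}+c\int_0^t\sum_jK_{ij}\,(u_i^k+u_j^k),$$

$$u_i^{kl}\le c\int_0^t\sum_jK_{ij}\,(u_i^{kl}+u_j^{kl}+u_i^ku_j^l+u_i^lu_j^k).$$

Iterating, with $\Gamma=(1+K)e^{ct(1+K)}$, we obtain

$$u_i^k\lesssim\Gamma_{ik},\qquad u_i^{kl}\lesssim\sum_p\Gamma_{ip}\Gamma_{pk}\Gamma_{pl}. \tag{A1}$$

The matrices $\Gamma$ and $\Gamma^2$ are symmetric, have row sums $\lesssim1$, and satisfy $\Gamma\le\Gamma^2$ entrywise. Their off-diagonal entries are $\lesssim\kappa$, because $(K^n)_{ij}\le\kappa$ for $n\ge1$.

*Cumulants.* Let $E_k$ be the partial expectation over the initial state of site $k$. Averaging $g_kA$ over the four Pauli conjugations, including the trivial one, gives an operator that $E_k$ leaves fixed. Classically, $g_kA$ itself is left fixed. Hence $\|(1-E_k)A\|\le2|A|_k$. Write

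$$A-\langle A\rangle=\sum_kA_k,\qquad A_k=(1-E_k)\prod_{l>k}E_l\,A .$$

Then $\|A_k\|\le2|A|_k$ and $\|(1-E_l)A_k\|\le4|A|_{kl}$.

The mean of a product of such terms vanishes unless its largest index occurs at least twice. Consider a triple product with indices $k,k,l$ in any order, where $l<k$. Its mean vanishes if both factors with index $k$ are replaced by their images under $E_l$. The centred moments therefore obey

$$|\langle A;B\rangle|\le4\sum_k|A|_k|B|_k,$$

$$|\langle A;B;D\rangle|\le c\sum_k|A|_k|B|_k|D|_k+c\sum_{k\ne l}\big(|A|_{kl}|B|_k|D|_l+\text{permutations}\big).$$

By Eq. (A1), the covariance of linear or quadratic functions of two different spins is $\lesssim\kappa$. For three different sites,

$$|\langle s_i^a;s_j^b;s_m^e\rangle|\lesssim\sum_p(\Gamma^2)_{ip}(\Gamma^2)_{jp}(\Gamma^2)_{mp}\lesssim\kappa^2, \tag{A2}$$

since at least two factors in each term are off-diagonal and the third is summable.

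*Closed equations.* Put $\mathbf m_i=\langle\mathbf s_i\rangle$, $\boldsymbol\delta_i=\mathbf s_i-\mathbf m_i$, and $\Sigma_{ij}=\langle\boldsymbol\delta_i\boldsymbol\delta_j^T\rangle$ for $i\neq j$. Let $Q_j$ be the symmetrised second-moment matrix of $\mathbf s_j$. Define $\Lambda_i\mathbf v=2\mathbf m_i\times\mathbf v$ and $\Omega_{ik}\mathbf v=2\mathbf v\times J_{ik}\mathbf m_k$. Differentiating symmetrised products gives

$$\dot{\mathbf m}_i=\sum_k\big(\Lambda_iJ_{ik}\mathbf m_k+2\langle\boldsymbol\delta_i\times J_{ik}\boldsymbol\delta_k\rangle\big),$$

$$\dot\Sigma_{ij}=\Big[\sum_{k\ne i,j}(\Omega_{ik}\Sigma_{ij}+\Lambda_iJ_{ik}\Sigma_{kj})+\Lambda_iJ_{ij}(Q_j-\mathbf m_j\mathbf m_j^T)\Big]+[i\leftrightarrow j]^T+O(\kappa^2).$$

The remainder consists of the moments (A2) with summable weights, and of $J_{ij}$ times two-site covariances. Such equations, without a bound on the remainder, are the familiar second-order closure [22].

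For Pauli matrices $Q_j=\mathbb 1$. Classically, $\dot Q_j=[\sum_k\Omega_{jk},Q_j]+O(\kappa)$, so $Q_j(0)=\mathbb 1$ implies $J_{ij}Q_j=J_{ij}+O(\kappa^2)$.

The same conclusion holds in the Boltzmann case of Result 1. There, symmetry keeps $\mathbf m_k$ along $z$, so $\Omega_{jk}=0$. Thus $Q_j=\mathbb 1+(r^2-3)\mathbf e_z\mathbf e_z^T+O(\kappa)$, while $J_{ij}\mathbf e_z=0$.

The quantum and classical pairs $(\mathbf m,\Sigma)$ thus have equal initial values and solve the same system up to $O(\kappa^2)$. This system is Lipschitz in the maximum norm with an absolute constant, because all moments are bounded and $\sum_kK_{ik}\le1$. Gronwall's inequality gives Eq. (7).

## Appendix B: Short times

Give the bond $(j,j+1)$ its own coupling $J_j$ and the site $j$ its own field $h_j$. The coefficient of $t^n$ in $C_d$ or $C_d^{\rm cl}$ is then a homogeneous polynomial of degree $n$. Two rules restrict its monomials.

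(i) A $\pi$ rotation of spin $j$ about $z$ preserves the initial state and reverses $J_{j-1}$, $J_j$ and $x_j$. Hence the $d$ bonds between sites $0$ and $d$ have odd powers and all others have even powers, or vice versa. The second case has bond degree at least $N-d$.

(ii) If $h_j=0$, then $x_j$ is conserved and no dependence on initial data passes beyond site $j$. Consider a monomial of field degree at most $d$. It omits at least two fields on the long arc of the ring. If it also omits two of $h_0,\dots,h_d$, then $x_0(t)$ and $x_d(t)$ depend on disjoint sets of sites. Both have zero mean, so the coefficient vanishes.

The field degree is therefore at least $d$. Through order $t^{2d+2}$, only two classes remain: terms of bond degree $d$, and terms of bond degree $d+2$ and field degree $d$. We use the time variable $\theta=2\tau$, with $T=2t$ and $e_m=T^m/m!$, and set $n=2d+2$.

*Bond degree $d$.* In both theories, $x_j''+h^2x_j=hz_jX_j$, where primes denote $\theta$ derivatives. The coefficient of $J_0\cdots J_{k-1}$ in $x_0(T)$ is thus

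$$z_0\cdots z_{k-1}\,(x_kf_k+y_k\tilde f_k),\qquad f_k=R^k\cos h\theta,\quad \tilde f_k=R^k\sin h\theta .$$

Here $(Rf)(T)=\int_0^T\sin[h(T-\theta)]f(\theta)\,d\theta$, and the spin variables take their initial values. One has $f_k=h^ke_{2k}+O(T^{2k+2})$ and $\tilde f_k=h^{k+1}e_{2k+1}+O(T^{2k+3})$. The symmetrised product with the corresponding terms of $x_d(T)$ has mean

$$\langle z\rangle^d\sum_{k=0}^d\big[\langle x^2\rangle f_kf_{d-k}+\langle xy+yx\rangle f_k\tilde f_{d-k}+\langle y^2\rangle\tilde f_k\tilde f_{d-k}\big]. \tag{B1}$$

This gives the first formula in Eq. (8). Agreement through order $t^{2d+1}$ for $d=1,2$ requires $\langle z\rangle=\langle x^2\rangle=1$ and $\langle xy\rangle=0$. We assume this from now on, and define

$$\alpha=\langle zx^2\rangle,\qquad\beta=\langle x^4\rangle,\qquad\epsilon=h^2(\langle y^2\rangle-1).$$

The classical value of (B1) exceeds the quantum one by $2^{n-1}\epsilon\,h^de_n$ at leading order.

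*Field degree $d$.* Exactly one field $h_k$ with $0\le k\le d$ is omitted. The term is a product of two "arms". One is the coefficient of $h_0\cdots h_{k-1}$ in $x_0(T)$, and the other is its mirror image of length $d-k$ in $x_d(T)$. An arm of length zero equals $x_k$. All integrals below run over $T>\theta_0>\dots>\theta_{k-1}>0$.

The classical zero-field solution is $z_j^0+iy_j^0=(z_j+iy_j)e^{i\theta X_j}$. Repeated use of $x_j'=h_jy_j$ gives the arm

$$\int y^0_{k-1}(\theta_{k-1})\prod_{j=0}^{k-2}(\theta_j-\theta_{j+1})\,z_j^0(\theta_j).$$

We expand the exponentials and average the product of the two arms. At lowest order each arm has the weight $\omega=\theta_{k-1}\prod_j(\theta_j-\theta_{j+1})$. By rule (i), the next order adds two powers of a single bond. The weight becomes

$$\omega\Big[1-\frac{\theta_0^2}{2}-\frac\alpha2\sum_{j=0}^{k-2}(\theta_j^2+\theta_{j+1}^2)-\frac\beta6\theta_{k-1}^2\Big]. \tag{B2}$$

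The three corrections come from the bond $(-1,0)$, the bonds inside the arm, and the bond $(k-1,k)$. Cross terms $\theta_j\theta_{j+1}$ carry the factor $\langle xy\rangle^2=0$.

In the quantum case, let $\hat b_j=\hat\sigma_j^x\hat\sigma^x_{j+1}$. The interaction picture of the Ising term gives $\hat Z_j(\theta)=\hat\sigma_j^ze^{i\theta(\hat b_{j-1}+\hat b_j)}$. The arm is

$$\Big(\frac{-i}{2}\Big)^k\!\int[\hat Z_{k-1}(\theta_{k-1}),\dots[\hat Z_0(\theta_0),\hat\sigma_0^x]\dots]
=-i\!\int\hat\sigma^z_0\cdots\hat\sigma^z_{k-1}\,e^{i\theta_0\hat b_{-1}}\hat\sigma^x_{k-1}e^{i\theta_{k-1}\hat b_{k-1}}\prod_{j=0}^{k-2}\sin(\theta_j-\theta_{j+1}),$$

since each commutator after the first produces a factor $2i\hat b_j\sin(\theta_j-\theta_{j+1})$. In the polarised state, the $\hat\sigma^z$ on the left equal one and the $\hat\sigma^x$ act as independent signs. The weight of the arm is therefore

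$$\cos\theta_0\,\sin\theta_{k-1}\prod_{j=0}^{k-2}\sin(\theta_j-\theta_{j+1}). \tag{B3}$$

Under $\omega$, the variable $\theta_j$ is distributed as the $a_j$-th of $2k$ ordered uniform points, with $a_j=2(k-j)$. Thus $\int\omega=e_{2k}$, and $\int\omega\,\theta_j\theta_{l}=a_{l}(a_j+1)e_{2k+2}$ for $j\le l$. The integral of (B3) minus (B2) is then $D_ke_{2k+2}$ at leading order, where

$$D_k=\alpha P_k+(\alpha-1)(k-1)+\beta-1,\qquad P_k=\sum_{m=1}^{k-1}(2m+1)(2m+2). \tag{B4}$$

Adding both classes of terms gives

$$C_d-C_d^{\rm cl}=h^de_n\Big[2\sum_{k=1}^d\binom n{2k+2}D_k-2^{n-1}\epsilon\Big]+O(t^{n+1}). \tag{B5}$$

*The scheme $S_8$.* Here $\alpha=\beta=1$ and $\epsilon=0$. With $l=2k+2$, one has $P_k=\binom l3-\frac12\binom l2+\frac l4-2$. We use $\sum_{l\text{ even}}\binom nl\binom lm=2^{n-m-1}\binom nm$ for $m<n$, and remove the terms $l=0,2$:

$$\sum_{k=1}^d\binom n{2k+2}P_k=2^{n-4}\Big[\binom n3-\binom n2+n-16\Big]+n(n-1)+2 .$$

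Dividing Eq. (B5) by the leading term $2^{n-3}h^de_{n-2}$ gives Eq. (9). Both correlations are even in $t$ by time reversal, which gives the remainders in Eq. (8).

*Other distributions.* Put $b=\beta-1$. The bracket in Eq. (B5) vanishes for $d=1$ only if $b=4\epsilon$. The conditions for $d=2,3,4$ then read

$$12b+13\alpha=1,\qquad 83b+408\alpha=30,\qquad 402b+4811\alpha=303 .$$

The first two give $b=18/3817$ and $\alpha=277/3817$. These values violate the third, which completes the proof of Result 2.

## Appendix C: Strong fields

*Averaging.* Put $w_j=x_j+iy_j=e^{-2iht}u_j$ and $U_j=u_{j-1}+u_{j+1}$. Equation (4) becomes

$$\dot u_j=iz_jU_j,\qquad\dot z_j=\operatorname{Im}(u_j^*U_j), \tag{C1}$$

plus local polynomials multiplied by $e^{\pm4iht}$. All variables and their time derivatives are bounded independently of $h$ and $N$. An integration by parts bounds the time integral of the extra terms by $c(1+t)/h$. By Gronwall's inequality, dropping them changes each spin by at most $ce^{ct}/h$.

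Equation (C1) and $S_8$ are both invariant under $u\to iu$, so $\langle u_0u_d\rangle=0$. It follows that

$$G_d=\tfrac12\operatorname{Re}\langle u_0^*u_d\rangle ,$$

evaluated with Eq. (C1). The further symmetry $u_j\to(-1)^ju_j^*$ gives $G_d=0$ for odd $d$.

The solutions are analytic and bounded in a strip around the real time axis, uniformly in $N$. Each Taylor coefficient of $G_d$ is independent of $N$ for large $N$. By Vitali's theorem, Result 3 therefore extends to the infinite chain.

*Reduction to two spins.* In the rest of this appendix, $d$ is even, $n=d+2$ and $e_m=t^m/m!$. By rule (i), a term of order at most $t^n$ contains each bond between $0$ and $d$ once, with at most two extra powers of one bond. That bond is an inner one, or $(-1,0)$, or $(d,d+1)$.

We group its two sites into one block and regard every other site as a block of its own. The links between blocks then act only to first order. Starting from $u_0^*$ and $u_d$, they form two chains of linear responses which meet in one source block. Different blocks are independent, so the average factorises.

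The source block contributes its correlation $\Phi(t,t')$. Every other block contributes its mean response kernel $\chi(t,\tau)$, complex conjugated on the left chain. The mean response to the conjugate field vanishes by the symmetry $u\to iu$. A single site has $\Phi=2$ and $\chi=i$.

The linear model $\dot u_j=iU_j$ has the same single-site data. It gives $\langle u_0^*u_d\rangle=0$ for all couplings, because its evolution is unitary. Only the deviations $\delta\Phi$ and $\delta\chi$ of a two-site block from the linear model can therefore contribute.

*Two spins.* Call the amplitudes $a$ and $b$, and put $\nu=\operatorname{Im}(a^*b)$. Then $\dot z_a=-\dot z_b=\nu$, and

$$\dot a=iz_ab,\qquad\ddot a=i\nu b-z_az_ba,$$

$$\dddot a=i\,(z_b|a|^2-z_a|b|^2-z_a^2z_b)\,b+\nu(z_a-2z_b)\,a .$$

The equations for $b$ follow by exchanging $a\leftrightarrow b$ and $\nu\to-\nu$. Initially $|a|^2=|b|^2=2$, $\langle\nu^2\rangle=2$ and $\langle\nu a^*b\rangle=2i$. The deviation from the linear solution is $\delta a=i\nu bt^2/2-\nu at^3/6+O(t^4)$.

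For $\Phi_{aa}=\langle a^*(t)a(t')\rangle$ and $\Phi_{ab}=\langle a^*(t)b(t')\rangle$, this gives at second and third order, respectively,

$$\delta\Phi_{aa}=-(t^2+t'^2),\qquad\delta\Phi_{ab}=\tfrac i3\,(t'^3+3tt'^2-3t^2t'-t^3). \tag{C2}$$

A field pulse on site $b$ at time $\tau$ acts as the derivation $\mathcal D_b$, with $\mathcal D_bb=iz_b$, $\mathcal D_bb^*=0$ and $\mathcal D_bz_b=-ib^*/2$. The response $\chi_{ab}$ is the Taylor series in $t-\tau$ whose coefficients are $\langle\mathcal D_ba^{(m)}\rangle$ at time $\tau$. Using $z_{a,b}=1\pm\nu\tau+O(\tau^3)$, we find

$$\langle\mathcal D_b\dot a\rangle=-\langle z_az_b\rangle=-1+2\tau^2+\dots,$$

$$\langle\mathcal D_b\ddot a\rangle=\big\langle\tfrac i2z_ba^*b+\tfrac i2z_aab^*-\nu z_b\big\rangle=4\tau+\dots,\qquad\langle\mathcal D_b\dddot a\rangle=5+\dots$$

For a pulse on site $a$, the means of $\mathcal D_aa$, $\mathcal D_a\dot a$ and $\mathcal D_a\ddot a$ are $i$, $0$ and $-i+O(\tau)$. The linear model has $\chi_{aa}=i\cos(t-\tau)$ and $\chi_{ab}=-\sin(t-\tau)$. At the orders needed,

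$$\delta\chi_{aa}=0,\qquad\delta\chi_{ab}=\tfrac23\,(t^3-\tau^3). \tag{C3}$$

*Summation.* A single site maps $e_m$ to $ie_{m+1}$ on the right chain and to $-ie_{m+1}$ on the left chain. The kernel $\delta\chi_{ab}$ maps $e_m$ to $2(m+2)(m+3)e_{m+4}$. There are three contributions, which we give in units of $i^de_n$.

The two outer blocks, acting as sources, give

$$-2\,[n(n-1)+2].$$

The inner blocks $(k,k+1)$, acting as sources, give

$$2\sum_{k=0}^{n-3}(-1)^k\Big[\binom nk+\binom n{k+1}-\binom n{k+2}-\binom n{k+3}\Big]=-2(n-2)(n+1).$$

Finally, the source can be a single site $j$, separated by $m$ sites from an inner block on its right. Together with the mirror images, these terms give

$$-8\sum_{j=0}^{n-4}(-1)^j\binom nj\sum_{m=0}^{n-4-j}(m+2)(m+3)=-16\sum_{j=0}^{n-3}(-1)^j\binom nj\Big[\binom{n-j}3-1\Big]=-8(n-1)(n-2).$$

We used $\sum_{j\le m}(-1)^j\binom nj=(-1)^m\binom{n-1}m$ and $\binom nj\binom{n-j}3=\binom n3\binom{n-3}j$. The total is $-4(n-1)(3n-4)$, which proves Eq. (10).

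## Appendix D: Boltzmann sampling

We use the entropy inequality familiar from hydrodynamic limits [23], and a normal form of the kind used in prethermalisation theory [24]. Subscripts on averages denote the time.

*Entropy.* The flow preserves the surface measure, and the initial density is proportional to $e^M$. The entropy of the evolved ensemble relative to the initial one is thus $N\eta$, with $\eta=1-\langle z\rangle_t$. Energy conservation gives $C_1^{\rm B}=h\eta$. For any real function $F$, the Gibbs variational principle states that

$$\langle F\rangle_t\le N\eta+\ln\langle e^F\rangle_0 . \tag{D1}$$

With $Z(k)=\sinh(rk)/rk$, one has $\langle e^{\lambda x}\rangle_0=Z(\sqrt{1+\lambda^2})/Z(1)$. The function $\ln Z=\sum_{m\geq1}\ln(1+r^2k^2/\pi^2m^2)$ is concave in $k^2$, with slope $1/2$ at $k=1$. Hence $\langle e^{\lambda x}\rangle_0\le e^{\lambda^2/2}$.

Take $F=\pm\lambda\sum_jx_jx_{j+d}=\frac12x^TAx$, with $0<\lambda<1/2$. It is linear in each $x_j$, so replacing these variables one at a time by standard Gaussians can only increase $\langle e^F\rangle_0$. Since $\operatorname{Tr}A=0$, $\operatorname{Tr}A^2=2N\lambda^2$ and $\|A\|\le2\lambda$,

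$$\ln\langle e^F\rangle_0\le-\tfrac12\operatorname{Tr}\ln(1-A)\le\frac{N\lambda^2}{2(1-2\lambda)} .$$

Choosing $\lambda=2/(h+2)$ in Eq. (D1) gives

$$|C_d^{\rm B}|\le\frac{h+2}2\,\eta+\frac1{h-2}.$$

For $d=1$ this implies $\eta\le2/(h-2)^2$. Substituting back proves Eq. (11).

For general $F$, let $[F]=\sum_j\sup|\partial F/\partial\mathbf s_j|$, with suprema over all $|\mathbf s_i|\le r$. We use the bounded-differences inequality [25]. It states that if a function $Y$ of independent variables changes by at most $\ell_j$ when the $j$th variable is changed, then $\ln\langle e^{Y-\langle Y\rangle}\rangle\le\sum_j\ell_j^2/8$. For $\pm\lambda$ times the sum of all translates of $F$, we can take $\ell_j=2r\lambda[F]$. Optimising Eq. (D1) over $\lambda$ gives

$$|\langle F\rangle_t-\langle F\rangle_0|\le r[F]\sqrt{2\eta}\le\frac{2r[F]}{h-2}. \tag{D2}$$

Local quantum expectation values likewise change by $O(1/h)$. Indeed, by Eq. (2), any $\ell$ spins have fidelity at least $1-\ell/h^2$ with the polarised state.

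*Oscillating part.* Write

$$x_0x_d=\tfrac12\operatorname{Re}(w_0w_d)+F,\qquad F=\tfrac12(x_0x_d+y_0y_d).$$

In both theories, $\varphi=\langle w_0w_d\rangle$ obeys

$$\dot\varphi=-4ih\varphi+2i\langle z_0X_0w_d+w_0z_dX_d\rangle=-4ih\varphi+4i\delta_{d1}+O(1/h),$$

uniformly in time. Within one period, $\varphi=\delta_{d1}/h+\text{const}\cdot e^{-4iht}+O(h^{-2})$. Therefore

$$\overline\varphi=\delta_{d1}/h+O(h^{-2}). \tag{D3}$$

In the quantum case, $|\langle\hat F\rangle|$ is at most the probability that the two spins are antiparallel. By Eq. (2) this is at most $2/h^2$, which proves Eq. (3). It remains to bound the classical $\langle F\rangle_t$.

*Slow part.* A function has charge $q$ if it acquires the phase $e^{iq\phi}$ under $w\to e^{i\phi}w$. We call it neutral if $q=0$. Charged functions have zero initial mean. So has the Poisson bracket of any function with a neutral one, since neutral functions generate flows that preserve $e^M$.

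Split $V=\sum_jx_jx_{j+1}=V_0+V_2+V_{-2}$ by charge. Let $L_V=L_0+L_2+L_{-2}$ be the corresponding parts of the generator $L$ of Eq. (4). The field part of $L$ multiplies a function of charge $q$ by $-2iqh$. For neutral $A$, put $A^\sharp=(L_2-L_{-2})A/4i$. Then

$$L\,(A+A^\sharp/h)=L_0A+L_VA^\sharp/h .$$

Apply this to the neutral function $F_\tau=e^{(t-\tau)L_0}F$:

$$\frac{d}{d\tau}\big\langle F_\tau+F_\tau^\sharp/h\big\rangle_\tau=\frac1h\big\langle L_VF_\tau^\sharp-(L_0F_\tau)^\sharp\big\rangle_\tau . \tag{D4}$$

The functions $F_\tau^\sharp$ and $(L_0F_\tau)^\sharp$ have no neutral part. The neutral part of $L_VF_\tau^\sharp$ is $[L_{-2},L_2]F_\tau/4i$. By the Jacobi identity, this is a bracket with the neutral function $\{V_2,V_{-2}\}$. All three functions thus have zero initial mean, and $\langle F_\tau\rangle_0=\langle F\rangle_0=0$ by stationarity.

The operator $L_0$ generates the flow (C1). Differentiate that equation up to three times with respect to the initial spins, and sum the suprema over the differentiated sites. Gronwall's inequality bounds these sums by $ce^{ct}$, as in Eq. (A1). The three functions therefore have $[\,\cdot\,]\le ce^{ct}$, and by Eq. (D2) their means are at most $ce^{ct}/h$ in modulus. Integrating Eq. (D4) gives $|\langle F\rangle_t|\le ce^{ct}/h^2$. With Eqs. (3) and (D3), this proves Eq. (12).

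*Long times.* For $d=1$ we have $\langle F\rangle=\langle V_0\rangle/N$. Translation-invariant sums of local polynomials are closed under Poisson brackets, and $\{M,\cdot\}$ is invertible on their charged part. We can therefore choose a formal series $S=\sum_{m\ge1}S_mh^{-m}$ of such sums, order by order, so that

$$e^{\{S,\cdot\}}(hM+V)=hM+D,$$

with $D=V_0+O(1/h)$ neutral. The series $e^{-\{S,\cdot\}}D=V_0+\sum_{m\ge1}W_mh^{-m}$ then Poisson-commutes with the Hamiltonian to all orders. Truncating it gives the exact identity

$$\frac d{dt}\Big(V_0+\sum_{m=1}^{n+2}\frac{W_m}{h^m}\Big)=\frac{L_VW_{n+2}}{h^{n+2}} .$$

The right-hand side is bounded by $c_nNh^{-n-2}$. By Eq. (D2), each $\langle W_m\rangle_t/N$ stays within $c_n/h$ of its initial value. Since $\langle V_0\rangle_0=0$,

$$|\langle F\rangle_t|\le c_n\,(h^{-2}+t\,h^{-n-2}).$$

Together with Eq. (D3), this proves Eq. (13).
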